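# Beyond the isoperimetric peak: catching an invisible evader on a tree is NP-hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** Isoperimetric peaks of trees are studied in part because they give lower bounds for games in which searchers look for an invisible evader. We show that these games are NP-hard on trees, already for the smallest number of searchers not known to be tractable. It is NP-hard to decide whether two hunters win the Hunters and Rabbit game on a tree, whether a tree has inspection number at most three, and whether a tree has one-proximity number one. We also construct subcubic trees on which all three parameters are unbounded, although every subgraph has isoperimetric peak at most six. Finally, on any graph of inspection number $k$, we show that $3k$ searchers win in $n^2$ rounds and $O(k/\varepsilon)$ searchers win in $n^{1+\varepsilon}$ rounds.

## 1. Introduction

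An invisible evader starts at an arbitrary vertex of a finite graph $G$. In each round he moves, and then the searchers choose at most $k$ arbitrary vertices. A strategy is a finite sequence of such choices, and it wins if it catches every evader. There are three standard versions.

| Game | The evader's move | He is caught when he is | Least winning $k$ |
|---|---|---|---|
| Inspection [5], or firefighting [2] | stay or cross an edge | on a chosen vertex | $\mathrm{in}(G)$ |
| Hunters and Rabbit [1, 9, 13] | cross an edge | on a chosen vertex | $h(G)$ |
| One-proximity [8] | stay or cross an edge | on or next to a chosen vertex | $\mathrm{prox}_1(G)$ |

Write $N[X]$ for the closed neighbourhood of $X$, and $\delta(X)=N[X]\setminus X$. The *isoperimetric peak* is
$$\Phi(G)=\max_s\ \min_{|X|=s}|\delta(X)|.$$
Let $\Phi^*(G)$ be the largest peak of a subgraph of $G$, and let $\mathrm{pw}$ denote pathwidth. It is known [2, 5] that
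$$\Phi^*(G)+1\le \mathrm{in}(G)\le \mathrm{pw}(G)+1. \tag{1}$$

Bonato, Mandic, Marbach and Ritchie [7] showed that the peak and the pathwidth of a complete tree differ by $O(\log\log n)$, and applied this to the proximity game. So isoperimetry essentially determines the inspection number of complete trees. We study what happens on arbitrary trees.

### Previous results

Graphs with $h\le1$ [9, 13] and graphs with $\mathrm{in}\le 2$ [2] can be recognised in polynomial time. Computing $h$ is NP-hard [3], as is computing $\mathrm{in}$ [2]. Ben-Ameur and Maddaloni [4] recently proved that both problems are PSPACE-complete. For undirected graphs, these results have the number of searchers as part of the input, and they do not cover trees.

On trees, $h=O(\log n)$, and this is tight [1, 12]. The monotone version of $h$ can be computed on trees in polynomial time [10]. The inspection game with a prescribed time limit is NP-hard on trees [2]. The complexity of $h$ on trees is stated as open by Dissaux, Fioravantes, Gahlawat and Nisse [10]. To my knowledge, no hardness result was known for a fixed number of hunters on undirected graphs.

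### New results

**Theorem 1.** *Each of the following problems is NP-hard when the input is a tree $T$:*

1. *deciding whether $\mathrm{in}(T)\le k$, for any fixed $k\ge3$;*
2. *deciding whether $h(T)\le k$, for any fixed $k\ge 2$;*
3. *deciding whether $\mathrm{prox}_1(T)=1$.*

Unless P = NP, these thresholds are best possible. Under the same assumption, none of the three parameters can be computed in time $n^{f(k,\mathrm{tw})}$, where $k$ is its value and $\mathrm{tw}$ is the treewidth.

The bound $\Phi(G)+1$ alone can be arbitrarily weak [2]; for example, attach a long path to a clique. Passing to a subgraph repairs that example. Our second theorem shows that it does not repair the method, even on subcubic trees.

**Theorem 2.** *For infinitely many $n$ there is an $n$-vertex tree $T$ of maximum degree $3$ with $\Phi^*(T)\le6$ for which $\mathrm{in}(T)$, $h(T)$ and $\mathrm{prox}_1(T)$ are all $\Omega(\sqrt{\log n}/\log\log n)$.*

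With the optimal number of searchers, a shortest winning inspection strategy can have superpolynomial length [2]. A constant factor more searchers always removes this phenomenon.

**Theorem 3.** *Let $G$ be any $n$-vertex graph with $\mathrm{in}(G)\le k$, and let $j\ge1$ be an integer. Then $(2j+1)k$ searchers win the inspection game within $n^{1+1/j}$ rounds.*

Thus the problem of distinguishing $\mathrm{in}(G)\le k$ from $\mathrm{in}(G)>3k$ has polynomial-size certificates, although the exact problem is PSPACE-complete.

Several ideas come from earlier work. Long paths are used to absorb recontamination in [5, 10]. Packing reductions and a "timed fuse" appear in [2]. Section 7 uses a quantitative form of Parsons' three-branch argument [15], and Section 8 adapts the uncrossing argument of Bienstock and Seymour [6]. The main new device is a *ratchet*, which makes recontamination of a path irreversible while another part of the tree is being cleared.

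## 2. Preliminaries

Unless stated otherwise, we play the inspection game. Let $I_t$ be the set inspected in round $t$. The possible positions of the evader are
$$Z_0=V(G),\qquad Z_t=N[Z_{t-1}]\setminus I_t .$$
At time $t$, a vertex set $U$ is *full* if $U\subseteq Z_t$, *clear* if $U\cap Z_t=\emptyset$, and *mixed* otherwise. Put
$$b_U(t)=|\delta(Z_t)\cap U|.$$
This is additive over disjoint sets, and $b_U(t)\ge1$ if $U$ is connected and mixed. Our basic tool is the inequality
$$|Z_{t+1}\cap U|\ \ge\ |Z_t\cap U|+b_U(t)-|I_{t+1}\cap U|. \tag{2}$$

A *spider* consists of a centre and pendant paths, called *legs*. The length of a leg is its number of vertices. An *$R$-spider* has $4R^2$ legs, each of length $R$. Here always $R\ge5$.

Suppose a spider $Q$ with legs of length at most $R$ is mixed and $\delta(Z_t)\cap Q=\{w\}$. Then $Z_t\cap Q$ is a union of components of $Q-w$. Hence:

> **(S)** Either $w$ is the centre and every leg is full or clear, or $|Q\setminus Z_t|\le R$, or $|Q\cap Z_t|<R$.

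**Lemma 4 (ratchet lemma).** *Consider a strategy with three searchers. Let $Q$ be an $R$-spider with centre $v$, and let $U$ be disjoint from $Q$. Suppose that $b_U(\tau)\ge1$ for $t<\tau<t'$, and that $|Z_\tau\cap U|$ varies by less than $R-3$ over $[t,t']$. If $v\in Z_t$, then $v\in N[Z_\tau]$ for all $\tau\in[t,t']$.*

*Proof.* Suppose not. After shortening the interval, we may assume $v\notin N[Z_{t'}]$. Let $q(\tau)=|Q\setminus Z_\tau|$.

At most $3R$ legs are inspected in rounds $t+1,\dots,t+R$. On every other leg, the first $j$ vertices lie in $Z_{t+j}$ for each $j\le R$. Thus $t'>t+R$ and $q(t+R)\le3R^2+1$. On the other hand, $q(t')\ge4R^2+1$, because $v$ and all its neighbours are clear at time $t'$.

Let $\beta$ be the first time after $t+R$ with $q\ge3R^2+R+1$. Let $\alpha$ be the last time before $\beta$ with $q\le3R^2+1$. For $\alpha<\tau<\beta$ we have $q(\tau)\not\equiv1\pmod R$ and $R<q(\tau)<|Q|-R$. By (S), $b_Q(\tau)\ge2$, so $b_{Q\cup U}(\tau)\ge3$.

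By (2), $|Z_\tau\cap(Q\cup U)|$ does not decrease from time $\alpha+1$ to time $\beta$. Since $q(\alpha+1)\le3R^2+4$, the quantity $q$ increases by at least $R-3$ over this period. Therefore so does $|Z_\tau\cap U|$, a contradiction. ∎

## 3. The reduction

We reduce from 3-Partition. The input consists of integers $a_1,\dots,a_{3m}$ and $B\ge4$, with $B/4<a_i<B/2$ and $\sum a_i=mB$. The question is whether the $a_i$ can be split into $m$ groups, each of sum $B$. This is NP-complete even when the numbers are written in unary [11].

Set
$$A=mB+1,\qquad u=6A+6,\qquad D=u+3,$$
$$M=2DA+mB,\qquad R=uM+8,\qquad \Lambda=R+1.$$
There are $3m$ *real items*, of sizes $a_i$, and $2D$ *dummy items*, each of size $A$. The total size is $M$. The *checkpoints* are
$$c_j=DA+jB\qquad(0\le j\le m).$$
For $0\le i\le M$, define
$$\ell_i=\begin{cases}u/3&\text{if } i=c_j\pm1\text{ for some }j,\\ u-2&\text{otherwise.}\end{cases}$$
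In the first case, call $i$ *short*. Put $r_0=0$, $r_{i+1}=r_i+\ell_i$ and $L=r_{M+1}$. Note that $\ell_i=\ell_{M-i}$.

The tree $T$ has four parts.

* **The path** $P=p_0p_1\cdots p_L$.
* **The ratchets.** For $1\le i\le M$, attach new legs making $p_{r_i}$ the centre of an $R$-spider.
* **The item spider** $S$, with centre $s$. It has a leg of length $ua$ for each item of size $a$, and two *long* legs of length $\Lambda$. One long leg is the *stalk* $w_1\cdots w_\Lambda$, where $w_\Lambda$ is adjacent to $s$. Join its tip $w_1$ to $p_{L-1}$.
* **The anchors.** Let $W$ consist of all vertices introduced so far except $p_0$ and $p_L$, and let $R'=|W|+5$. Attach new legs making each of $p_0$ and $p_L$ the centre of an $R'$-spider.

The set $W$ is connected, and $T$ has polynomial size.

The idea is as follows. The anchors force the searchers to maintain a front on $P$ while they clear $S$. Clearing an item of size $a$ costs them about $ua$ vertices of $P$. They can regain ground, but only as far as the last ratchet they lost. The path is long enough exactly when no item straddles a checkpoint.

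## 4. A winning strategy yields a partition

**Proposition 5.** *If $\mathrm{in}(T)\le3$, then the 3-Partition instance has a solution.*

*Proof.* Fix any winning strategy with three searchers.

**Step 1: the anchors force a front on $P$.** For connected $U$, we have $b_U(t)=0$ only if $U$ is full or disjoint from $N[Z_t]$.

Let $\tau_1$ be the first time at which $W\cup\{p\}$ is disjoint from $N[Z_{\tau_1}]$ for some end $p$ of $P$. Let $p'$ be the other end. Let $g$ be the last time before $\tau_1$ with $p\in Z_g$.

Apply Lemma 4 on $[g,\tau_1]$ to the anchor at $p$, with $U=W\cup\{p'\}$. Its conclusion fails, and $|U|<R'-3$. So $b_U(\tau_0)=0$ for some $\tau_0\in(g,\tau_1)$. By the minimality of $\tau_1$, the set $W\cup\{p'\}$ is full at time $\tau_0$.

For $\tau_0<t<\tau_1$, the set $W\cup\{p\}$ is neither full nor disjoint from $N[Z_t]$. Lemma 4, applied now to the anchor at $p'$ with $U=W\cup\{p\}$, gives $p'\in N[Z_t]$ throughout $[\tau_0,\tau_1]$.

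The ratchets are placed symmetrically, and the rest of the proof does not use where the stalk meets $P$. We may therefore assume that
$$p_0\in N[Z_t]\quad\text{and}\quad p_L\notin Z_t\qquad(\tau_0\le t\le\tau_1). \tag{3}$$
In particular, $b_P\ge1$ on this interval. The spider $S$ is full at time $\tau_0$ and clear at time $\tau_1$.

**Step 2: the critical phase.** Put
$$x(t)=|S\setminus Z_t|-\Lambda-1,\qquad y(t)=|P\cap Z_t|.$$
Let $t_1$ be the first time after $\tau_0$ with $x\ge uM$. Let $t_0$ be the last time before $t_1$ with $x\le0$. Then $[t_0,t_1]\subseteq[\tau_0,\tau_1]$.

Since $x$ increases by at most $3$ per round, $-2\le x\le uM+2$ on $[t_0,t_1]$. On this interval $S$ is therefore mixed, and $|Z_t\cap S|$ varies by at most $uM+4<R-3$. Lemma 4 with $U=S$ gives:

> **(R)** If $p_{r_i}\in Z_t$, where $1\le i\le M$ and $t\in[t_0,t_1]$, then $p_{r_i}\in N[Z_\tau]$ for all $\tau\in[t,t_1]$.

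Call $t\in(t_0,t_1)$ *calm* if $b_S(t)=b_P(t)=1$. We describe the state at a calm time $t$.

Since $0<x(t)<uM$, both $S\cap Z_t$ and $S\setminus Z_t$ have more than $\Lambda$ vertices. By (S), the centre $s$ is clear and every leg of $S$ is full or clear. As $\Lambda>uM$, exactly one long leg is clear. Thus
$$x(t)=u\,\sigma(t),$$
where $\sigma(t)$ is the total size of the items whose legs are clear.

By (3), the first vertex of $P$ outside $Z_t$ belongs to $\delta(Z_t)$. If a later vertex of $P$ were in $Z_t$, the successor of the last such vertex would also belong to $\delta(Z_t)$. Hence, writing $y=y(t)$,
$$P\cap Z_t=\{p_0,\dots,p_{y-1}\},\qquad P\cap N[Z_t]=\{p_0,\dots,p_y\}.$$
Let $i(t)$ be the largest $i\in\{1,\dots,M\}$ such that $p_{r_i}\in Z_\tau$ for some $\tau\in[t_0,t]$. If there is none, let $i(t)=0$. By (R) and (3),
$$r_{i(t)}\le y(t)\le r_{i(t)+1}.$$

**Step 3: accounting.** Call $t_0$, $t_1$ and the calm times *marked*. Define
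$$\sigma(t_0)=i(t_0)=0,\qquad \sigma(t_1)=i(t_1)=M.$$
Then $i(\cdot)$ is nondecreasing on marked times.

Let $t<t'$ be consecutive marked times, with values $\sigma,i$ and $\sigma',i'$. Including the cases $t=t_0$ and $t'=t_1$, we have
$$x(t')-x(t)\ge u(\sigma'-\sigma),\qquad y(t')-y(t)\le r_{i'+1}-r_i.$$
Put
$$E=\sum_{t<\tau<t'}\bigl(b_{S\cup P}(\tau)-3\bigr).$$
Every summand is nonnegative, because none of these times is calm. Also $b_{S\cup P}(t)\ge2$. Summing (2) for $U=S\cup P$ gives
$$u(\sigma'-\sigma)+E\ \le\ \ell_i+\ell_{i+1}+\dots+\ell_{i'}+1. \tag{4}$$

The right side is less than $u(i'-i+1)$, so $\sigma'-\sigma\le i'-i$. Both $\sigma$ and $i$ run from $0$ to $M$, so equality holds for every consecutive pair. Thus $\sigma=i$ at all marked times. Now (4) gives $E<u$, and consequently
$$b_{S\cup P}(\tau)<u+3=D\qquad(t_0<\tau<t_1). \tag{5}$$

Suppose $i<c_j<i'$ for some $j$. The sum in (4) then contains two short indices. Its right side is at most
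$$(i'-i-1)(u-2)+\tfrac{2u}3+1<u(i'-i),$$
a contradiction. So no checkpoint is skipped, and there are calm times $\theta_0<\dots<\theta_m$ with $\sigma(\theta_j)=c_j$.

**Step 4: nestedness.** The real items have total size less than $A$. Therefore at time $\theta_j$ exactly $D$ dummy legs are clear, and the clear real items have total size $jB$.

A clear item leg can be re-entered only through $s$. Suppose $s\in Z_\tau$ for some $\tau\in(\theta_0,\theta_m]$, and take the first such $\tau$. The $D$ dummy legs that were clear at $\theta_0$ are still clear at $\tau$. Hence $b_S(\tau)\ge D$, contradicting (5).

So the sets of clear real items at times $\theta_0,\dots,\theta_m$ are nested. Their total sizes are $0,B,\dots,mB$, and their successive differences form the required partition. ∎

## 5. A partition yields a winning strategy

We describe the strategy through two operations, which Section 6 implements in each game. A *position* is a set $Z\subseteq V(T)$ such that $T-Z$ is a nonempty subtree and $|\delta(Z)|\le2$.

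* **Push.** Let $z\in Z$ be adjacent to $w\in\delta(Z)$. Suppose that either $\delta(Z)=\{w\}$, or $z$ is the only neighbour of $w$ in $Z$. Replace $Z$ by $Z-z$.
* **Trade.** Let $\delta(Z)=\{v,w\}$, and let $z_1\cdots z_n$ be a pendant path contained in $Z$, with $z_1$ adjacent to $v$. Replace $Z$ by any position that contains $Z\setminus\{z_1,\dots,z_n\}$ and all vertices within distance $n-1$ of $w$.

**Proposition 6.** *If the instance has a solution, then pushes and trades lead from $V(T)-p_L$ to $\emptyset$.*

*Proof.* Let $C_y$ consist of $p_0,\dots,p_{y-1}$ together with their ratchet and anchor legs. Let $S_j=S\setminus\{w_1,\dots,w_j\}$.

*Stage 1.* Push along each anchor leg at $p_L$, then push to $p_{L-1}$, and then push along the stalk. This reaches $C_{L-1}\cup S_\Lambda$.

*Stage 2.* Push along $P$ towards $p_1$. On reaching a ratchet centre $v$, remove its legs one at a time. For each leg, use a trade with $w=w_\Lambda$, which replaces $S_\Lambda$ by $S_1$. Then use $R$ pushes to restore $S_\Lambda$. This stage reaches $C_1\cup S_\Lambda$.

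*Stage 3.* Push to $s$. Order the items as follows: $D$ dummies, the $m$ groups one after another, and the other $D$ dummies. We maintain the following invariant. After items of total size $\sigma$ have been removed, the position consists of $C_{r_\sigma+1}$ and the remaining legs of $S$.

Let the next item have size $a$. The interval $[\sigma,\sigma+a]$ lies in $[0,c_0]$, in $[c_m,M]$, or in some $[c_j,c_{j+1}]$. In the last case, $a<B/2\le B-2$. In every case the interval contains at most one short index. Thus
$$r_{\sigma+a+1}-r_\sigma\ge a(u-2)+u/3\ge ua+2,$$
while $r_{\sigma+a}-r_\sigma<ua$. So $y=r_\sigma+1+ua$ satisfies
$$r_{\sigma+a}<y<r_{\sigma+a+1}.$$

A trade with $v=s$ removes the item leg and replaces $C_{r_\sigma+1}$ by $C_y$. Pushes along $P$ then reach $C_{r_{\sigma+a}+1}$ without meeting a ratchet. This restores the invariant.

*Stage 4.* Push along the second long leg of $S$. Finally, push along $P$ to $p_0$. At each ratchet or anchor centre, push along its legs one at a time before continuing. ∎

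## 6. Proof of Theorem 1

### 6.1 Three searchers

In a *weak strategy*, each round consists of blocking at most one edge during the evader's move and then inspecting at most two vertices. Since the evader may stay still, blocking an edge removes at most one vertex from the set he can reach. So a winning weak strategy implies $\mathrm{in}(T)\le3$.

Weak strategies can perform both operations.

* For a push with $\delta(Z)=\{w\}$, inspect $w$ and $z$.
* For a push with $\delta(Z)=\{v,w\}$, block $wz$ and inspect $v$ and $z$.
* A trade takes $n$ rounds. In round $i$, inspect $v$ and $z_i$, and block $z_{i-1}z_i$ if $i\ge2$. An evader who leaves $Z$ through $w$ ends in $Z$ or within distance $n-1$ of $w$.

The starting position is reached by inspecting $p_L$. Propositions 5 and 6 now give
$$\text{the instance is solvable}\iff T\text{ has a winning weak strategy}\iff \mathrm{in}(T)\le3. \tag{6}$$

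### 6.2 Hunters, and larger fixed $k$

Properly colour a tree with at least two vertices red and white. An *$(a,b)$-strategy* plays against a rabbit whose starting colour is known. It uses at most $a$ shots when he is on red and at most $b$ when he is on white.

The starting colour does not affect the existence of a winning strategy, since the hunters can wait one round. Moreover, $h\le k$ holds exactly when a winning $(k,k)$-strategy exists: play it once for each parity (see [1]).

Form $T^\circ$ from $T$ by subdividing each edge once and attaching one new leaf to each original vertex. Colour the original vertices red. In two moves, the rabbit either stays at an original vertex or crosses an edge of $T$. Every red vertex has at least two white neighbours, so one white shot cannot prevent him from staying. It can only block one edge of $T$.

Thus $T^\circ$ has a winning $(2,1)$-strategy exactly when $T$ has a winning weak strategy.

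**Lemma 7.** *Let $H$ be a rooted tree with $n\ge2$ vertices. Form $H^+$ from $2nK+1$ copies of $H$ by joining their roots to a new vertex $z$.*

1. *If $k+1\le K$, then $\mathrm{in}(H^+)\le k+1$ if and only if $\mathrm{in}(H)\le k$.*
2. *If $z$ is white and $\max(a,b+1)\le K$, then $H^+$ has a winning $(a,b+1)$-strategy if and only if $H$ has a winning $(a,b)$-strategy. The same holds with the colours exchanged.*

*Proof.* For the "if" directions, inspect $z$ whenever the evader could be there, and clear the copies in turn.

Conversely, suppose that the smaller budget does not win on $H$. Take any strategy on $H^+$ with the larger budget, and extend it by infinitely many empty rounds. The evader starts at $z$. Call time $t$ *open* if $t=0$, or if $z$ is not inspected in round $t$ and, in the hunting game, $t$ is even. It suffices to show that he can travel safely from $z$ at an open time $t$ to $z$ at the next open time $t'$.

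Among the rounds strictly between $t$ and $t'$, the first $n$ and the last $n$ together miss some copy of $H$. If there are no other rounds, he spends the intervening time in that copy.

Otherwise, in the middle rounds the searchers use at most the smaller budget on this copy, since no intervening time is open. So some walk in the copy avoids them during those rounds. He uses the first $n$ rounds to get to the start of that walk and the last $n$ to return to the root. In the hunting game the parities agree, and he spends any spare time oscillating along an edge. ∎

Apply Lemma 7 a bounded number of times, starting with three searchers on $T$ and with budget $(2,1)$ on $T^\circ$. Together with (6), this proves parts 1 and 2 of Theorem 1.

### 6.3 One searcher in the proximity game

Form $T^*$ by replacing each edge $vw$ of $T$ by a path $v,[vw],[wv],w$, and attaching a leaf $v'$ to each original vertex $v$. Call $N_{T^*}[v]$ the *cell* of $v$. The cells partition $V(T^*)$. We call the searcher's choices *probes*. We show that $\mathrm{prox}_1(T^*)=1$ exactly when the instance is solvable.

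**Suppose that one searcher wins on $T^*$.** Delay the strategy so that its first probe is at time $2$. Consider only evaders who are at original vertices at all times $3t$. In between, such an evader either crosses a subdivided edge or waits at the attached leaf.

Against these evaders, each probe has one of two effects.

* A probe at time $3t$, or a probe at a vertex $v$ or $v'$ at time $3t\pm1$, can catch only evaders occupying one particular original vertex at time $3t$. Treat it as an inspection of that vertex of $T$ at time $t$.
* Any other probe is at a subdivision vertex, at time $3t+1$ or $3t+2$. It can catch only evaders crossing the corresponding edge. Treat it as blocking that edge during the move from time $t$ to time $t+1$.

Let $Y_t$ be the set of possible positions at time $t$ in this game on $T$. It is eventually empty. If the probe at time $3t+1$ blocks an edge with exactly one end in $Y_t$, let $Z_t$ be $Y_t$ with that end deleted. Otherwise let $Z_t=Y_t$.

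Every vertex of $N[Z_t]$ can be reached from $Y_t$ without using the edge blocked at time $3t+1$. Each of the probes at times $3t+2$, $3t+3$ and $3t+4$ then accounts for at most one vertex of $N[Z_t]\setminus Z_{t+1}$. Inspecting these sets of size at most three wins on $T$. By (6), the instance is solvable.

**Suppose that the instance is solvable.** Let $Z^*$ be the union of the cells of $Z$. We implement Proposition 6 with the invariant that, in position $Z$, the evader is within distance one of $Z^*$. A probe at $p_L$ establishes it.

Passing through a cell takes three consecutive rounds inside it. So the evader cannot pass through the cell of a vertex that is probed at least every third round. Under the invariant, he also cannot pass through a cell of $\delta(Z)$ before the next two probes have been made.

We use two patterns, where $z\in Z$ is adjacent to $w\notin Z$.

* **(A)** Probe $w,\ [zw],\ z$ consecutively. The second probe clears $[wz]$, $[zw]$ and $z$. After the third, the cell of $z$ and the vertex $[wz]$ are clear. Any evader in the cell of $w$ entered it from another side after the first probe.
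* **(B)** Suppose $z$ is the only neighbour of $w$ in $Z$. Probe $w$, then any vertex, then $[wz]$, then $z$. By the third probe, an evader from the cell of $z$ has got no further than $w$. That probe clears $w$, $[wz]$ and $[zw]$. After the fourth probe, both cells are clear.

For a push with $\delta(Z)=\{w\}$, probe $w,[zw],z,w$. For a push with $\delta(Z)=\{v,w\}$, probe $w,v,[wz],z,v$. In the second case $v$ is not adjacent to $z$, because $T-Z$ is connected. By (A) and (B), the invariant holds for $Z-z$.

For a trade, probe
$$w;\qquad v,[z_1v],z_1;\qquad v,[z_iz_{i+1}],z_{i+1}\ \ (i=1,\dots,n-1);\qquad v.$$
The vertex $v$ is probed every third round. Pattern (A), followed by repetitions of (B), clears the cells of the pendant path. Exactly $3n+1$ rounds follow the probe at $w$. An evader escaping through the cell of $w$ therefore ends within distance one of the cell of a vertex at distance at most $n-1$ from $w$ in $T$. So the invariant is preserved.

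The final position is empty, and hence one searcher wins. This completes the proof of Theorem 1. ∎

## 7. Proof of Theorem 2

Fix a large integer $d$. Let $H_0$ be a single vertex. For $1\le i\le d$, the rooted tree $H_i$ has a *spine*, a path of $d^i$ vertices whose first vertex is the root. The spine vertices in positions $d^{i-1},2d^{i-1},\dots,d^i$ are the *joints of level $i$*. Each joint is joined to the root of its own copy of $H_{i-1}$, called a *tooth*.

We have $|H_i|=(i+1)d^i$. The tree $H_d$ has maximum degree $3$ and diameter at most $4d^d$.

### 7.1 Every subgraph has peak at most six

It suffices to treat a subtree $F$ of $H_d$. In a forest, any prescribed size can be reached using whole components and part of one further component.

Let $\Pi$ be a longest path in $F$ all of whose vertices have degree at most $2$ in $F$. Let $\lambda\ge1$ be its number of vertices, and let $j$ be the largest index with $|H_j|\le\lambda$.

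The tree $F$ contains at most one joint of level at least $j+3$. Indeed, the path between two such joints contains at least
$$d^{j+2}-1\ge(j+2)d^{j+1}=|H_{j+1}|$$
consecutive vertices of degree $2$, contrary to the choice of $j$. The inequality uses $j+3\le d$.

Contract each nonempty intersection of $F$ with a copy of $H_j$ to a single vertex. After the possible exceptional joint is deleted, each component is a subgraph of a path with pendant caterpillars, so it has pathwidth at most $2$. The contracted tree therefore has pathwidth at most $3$.

Pathwidth equals vertex separation number [14]. Hence the contracted tree has a vertex ordering in which every prefix has at most three outside neighbours. Each copy of $H_j$ has only one outgoing edge. Undoing the contractions therefore gives sets
$$\emptyset=X_0\subset X_1\subset\dots\subset X_q=V(F)$$
with $|\delta_F(X_i)|\le3$ and $|X_{i+1}\setminus X_i|\le\lambda$.

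Consider the sets $(X_i\setminus\Pi)\cup\Pi'$, where $\Pi'$ is a possibly empty initial segment of $\Pi$. Their sizes take every value from $0$ to $|F|$. Each has at most three boundary vertices outside $\delta_F(X_i)$:

* if $\Pi'\ne\Pi$, the two ends of $\Pi\setminus\Pi'$ and an outside neighbour of the first vertex of $\Pi'$;
* if $\Pi'=\Pi$, the at most two outside neighbours of $\Pi$.

Thus $\Phi(F)\le6$.

### 7.2 Many searchers are needed

We first show that keeping a set mixed costs about one inspection per round, with an error depending on its diameter rather than its size.

**Lemma 8.** *Suppose $U$ induces a connected graph of diameter $\Delta$ and is mixed throughout $[t,t']$. Then $U$ receives more than $t'-t-\Delta$ inspections in rounds $t+1,\dots,t'$.*

*Proof.* Put
$$Y(\tau)=\sum_{t<\rho\le\tau}\bigl(1-|I_\rho\cap U|\bigr),$$
and suppose $Y(t')\ge\Delta$. Since $Y$ increases by at most one per round, there are times $\alpha<\beta$ with $Y(\alpha)=0$, $Y(\beta)=\Delta$, and $0\le Y<\Delta$ on $[\alpha,\beta)$.

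Choose a connected set $X\subseteq U$ of exactly $\Delta+1$ vertices that contains a vertex of $Z_\alpha$ and a vertex outside $Z_\beta$. We claim that $|Z_\tau\cap X|\ge1+Y(\tau)$ on $[\alpha,\beta]$. This holds at $\alpha$. If it holds at $\tau<\beta$, then
$$|N[Z_\tau]\cap X|\ge\min\bigl(|Z_\tau\cap X|+1,\ \Delta+1\bigr)\ge2+Y(\tau).$$
Subtracting the next round's inspections gives the claim at $\tau+1$. At $\beta$ the claim says $X\subseteq Z_\beta$, a contradiction. ∎

Fix a winning strategy on $H_d$ with $K\le d/32$ searchers. A *clearing* of a connected set $U$ is an interval $[t,t']$ such that $U$ is full at $t$, clear at $t'$, and mixed at all interior times. Define its *cost* as
$$|U|+\sum_{t<\tau<t'}\bigl(b_U(\tau)-1\bigr).$$
By (2), the cost is at most $K(t'-t)$. So a clearing of cost $c\ge2K$ has at least $c/(2K)$ interior times.

Consider a clearing of a copy $U$ of $H_i$, where $i\ge2$. Within it, take the first time at which at least $d-1$ teeth are clear, and the last earlier time at which at least $d-1$ teeth are full. At least $d-2$ teeth go from full to clear between these two times. Strictly between them, the connected set $U-X$ is mixed for every tooth $X$. Hence:

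> **(C)** The clearing of $U$ contains clearings of $d-2$ distinct teeth $X$, such that $U-X$ is mixed at every interior time of the clearing of $X$.

Call one of these teeth *active* at the interior times of its clearing. At each interior time $\tau$ of the clearing of $U$,
$$b_U(\tau)-1\ \ge\sum_{X\text{ active}}\bigl(b_X(\tau)-1+\tfrac12\bigr).$$
With no active tooth, this holds because $U$ is mixed. With one, it follows from (C). With two or more, it follows from $b_U\ge\sum b_X$.

Let $f_i$ be the least cost of a clearing of a copy of $H_i$. For $i\ge1$ we have $f_i\ge2d\ge2K$. Summing the last inequality over time gives
$$f_i\ge(d-2)\Bigl(1+\frac1{4K}\Bigr)f_{i-1}\ge d\Bigl(1+\frac1{6K}\Bigr)f_{i-1}.$$
Therefore
$$f_i\ge d^i\Bigl(1+\frac1{6K}\Bigr)^{i-1}. \tag{7}$$

Now start with a clearing of $H_d$ and apply (C) a total of $2K$ times. We obtain nested clearings of $U_0\supset U_1\supset\dots\supset U_{2K}$, where $U_j$ is a copy of $H_{d-j}$.

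Let $[t,t+\tau]$ be the set of interior times of the innermost clearing. The $2K$ disjoint subtrees $U_{j-1}-U_j$ are mixed throughout this interval. By Lemma 8,
$$2K(\tau-4d^d)\le K\tau,$$
so $\tau\le8d^d$. Thus $f_{d-2K}\le K(\tau+2)\le d^{d+1}$. Comparing with (7),
$$\Bigl(1+\frac1{6K}\Bigr)^{d-2K-1}\le d^{2K+1}.$$
Taking logarithms gives $d/(24K)\le3K\ln d$. We conclude that
$$\mathrm{in}(H_d)\ge\min\left\{\frac d{32},\ \sqrt{\frac d{72\ln d}}\right\}.$$
Since $n=(d+1)d^d$, this is $\Omega(\sqrt{\log n}/\log\log n)$.

It remains to treat the other two games. On a subcubic graph, $\mathrm{in}\le4\,\mathrm{prox}_1$, since a probe covers at most four vertices.

Also, $\mathrm{prox}_1\le h$ on any graph without isolated vertices. Indeed, a rabbit can remain within distance one of any evader $(v_t)$. If the rabbit is adjacent to $v_t$, he moves to $v_t$. If he is at $v_t$, he follows the evader's next move, or goes to any neighbour if the evader stays. Probing where the hunters shoot therefore catches the evader. This proves Theorem 2. ∎

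## 8. Proof of Theorem 3

Call a set $U$ *quick* if $k$ searchers win on $G[U]$ within $n$ rounds. Subsets of quick sets are quick.

Take a winning strategy with $k$ searchers, and consider the times at which $|\delta(Z_t)|\le k$. These include the first and last times. At every other time, (2) gives $|Z_{t+1}|>|Z_t|\ge1$. So two consecutive such times $t<t'$ satisfy $t'-t\le n$. The intervening inspections catch any evader confined to $Z_t\setminus Z_{t'}$, so this set is quick.

We have obtained a sequence $V(G)=X_0,X_1,\dots,X_q=\emptyset$ such that
$$|\delta(X_i)|\le k\quad\text{and}\quad X_{i-1}\setminus X_i\text{ is quick}\qquad(1\le i\le q). \tag{8}$$
Among sequences of this length with these properties, choose one minimising $\sum|\delta(X_i)|$ and, subject to that, $\sum|X_i|$.

We claim that this sequence is decreasing. Suppose $X_i\not\subseteq X_{i-1}$, so that $1<i<q$. Replacing $X_i$ by $X_i\cap X_{i-1}$ can only shrink the differences in (8). By minimality,
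$$|\delta(X_i\cap X_{i-1})|>|\delta(X_i)|.$$
The function $|\delta(X)|=|N[X]|-|X|$ is submodular, so
$$|\delta(X_i\cup X_{i-1})|<|\delta(X_{i-1})|.$$
But replacing $X_{i-1}$ by $X_i\cup X_{i-1}$ also only shrinks the differences. This contradicts minimality and proves the claim.

The quick sets $U_i=X_{i-1}\setminus X_i$ therefore partition $V(G)$. For each nonempty $U_i$ in turn, run a winning strategy on $G[U_i]$ while inspecting $\delta(X_{i-1})\cup\delta(X_i)$ in every round. This uses at most $2k$ extra searchers.

An evader who begins this phase in $X_{i-1}$ cannot leave $X_{i-1}$, cannot remain in $U_i$ throughout, and cannot leave $X_i$ once he is there. So he ends the phase in $X_i$, and the combined strategy wins.

For $j=1$, this uses $3k$ searchers and at most $n^2$ rounds. For $j\ge2$, use induction on $j$. On $G[U_i]$, take the faster of the quick strategy and the strategy given by induction. It uses at most $(2j-1)k$ searchers and at most
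$$\min\bigl\{n,\ |U_i|^{j/(j-1)}\bigr\}\le n^{1/j}|U_i|$$
rounds. Summing over $i$ gives at most $n^{1+1/j}$ rounds with $(2j+1)k$ searchers. ∎

## 9. Open questions

Theorem 1 proves hardness but not membership in NP, and its trees have unbounded degree. Are the three problems in NP on trees? Are they hard on subcubic trees? Can the three parameters be approximated on trees within a constant factor in polynomial time? Theorem 2 shows that such an approximation cannot rest on the lower bound in (1) alone.
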